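# The optimal stability threshold for spectral sheaves on K3 and other fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreas, Hernández Ruipérez and Sánchez Gómez proved that, on a K3-fibred threefold, the transform of a line bundle on an integral spectral curve of degree $n$ is slope stable for $H+Mf$ when $M$ exceeds an explicit bound. We divide their bound by at least $2n^2$, and we give a necessary and sufficient stability criterion for spectral data of any rank on reducible and non-reduced covers. The results hold for arbitrary fibres and bases of any dimension, and the new bound is attained in every base dimension. For elliptic fibrations with smooth total space this gives the effective bound anticipated by Friedman, Morgan and Witten.

## 1. Introduction

We work over $\mathbb C$. Let $p:X\to B$ be a surjective morphism with connected fibres between smooth projective varieties. Put $b=\dim B\ge1$ and $m=\dim X=b+e$, with $e\geq 1$. Let $A$ denote an ample divisor on $B$ and also its pullback to $X$. Let $H$ be a nef and $p$-ample divisor on $X$, for instance an ample one. Then $H_M=H+MA$ is ample for every real $M>0$. Put $a=\int_BA^b$ and $d=H_t^e$, where the subscript denotes restriction to a general fibre $X_t$.

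For a torsion-free sheaf $E$ of rank $R$, put
$$\mu_M(E)=\frac{c_1(E)H_M^{m-1}}R,\qquad \mu_f(E)=\frac{c_1(E_t)H_t^{e-1}}R,\qquad \Delta(E)=2Rc_2(E)-(R-1)c_1(E)^2 .$$
Stability means slope stability unless we say otherwise. Let $K=\mathbb C(B)$, and let $E_K$ be the restriction of $E$ to the generic fibre. Stability of $E_K$ is tested on subsheaves defined over $K$, so a stable $E_K$ may split over $\bar K$.

### 1.1. Previous results

Let $X$ be a K3-fibred threefold, $A=f$ the fibre class and $H$ a smooth ample divisor. Let $E$ be the Fourier–Mukai transform, with kernel of rank $r$, of a line bundle on an integral spectral curve of degree $n$. Andreas, Hernández Ruipérez and Sánchez Gómez [AHS, Theorems 3.9 and 5.4] show that $E$ is $\mu_M$-stable for
$$M\ \ge\ \frac{r^2n^2}{8}\,d\;\Delta(E)H. \tag{1}$$
They deduce an immersion of the relative Jacobian into the moduli space of sheaves on $X$. They leave open an inverse construction [AHS, Remark 3.6].

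For elliptic fibrations, Friedman, Morgan and Witten [FMW, §7] proved stability for integral spectral covers and $M\gg0$. In arbitrary rank they obtained an effective bound only for $b=1$, and wrote that "it seems likely that such an effective bound exists in general". Reducible covers for elliptic surfaces and threefolds are studied in [HM] and [AH].

Halic [Ha] treats general fibrations using the mixed degree $c_1\cdot H_MA^{b-1}H^{e-1}$. For $b=1$ this is the usual degree after rescaling $M$, and for $a=1$ his threshold is $R^2(R-1)d\,\Delta(E)H^{e-1}/2e$. For the usual slope and $b=2$, his explicit bound also involves the maximal destabilizing slope of $E$.

### 1.2. The threshold

Define
$$\Omega_M=\sum_{k=0}^{b-1}\binom{m-2}{k}M^kA^kH^{m-2-k},\qquad \kappa=\binom{m-2}{b-1}\frac{e(b+1)}{b^2},\qquad c_M=\frac{\kappa\,aM^b}{d}.$$
Thus $\Omega_M$ is $H_M^{m-2}$ with its $M^b$ term deleted.

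Let $g>0$ generate the subgroup of $\mathbb Q$ spanned by $\mu_f(E)$ and the integers $\mu_f(L)$, $L\in\operatorname{Pic}X$. If $r\mu_f(E)\in\mathbb Z$ for a positive integer $r$, then $g\ge1/r$. The polynomial
$$W_E(M)=4g^2c_M-\Delta(E)\,\Omega_M$$
has degree $b$ and positive leading coefficient. **Let $M_0(E)$ be its largest positive root**, or $0$ if there is none. For $b=1$ and $A=f$,
$$M_0(E)=\max\Big\{0,\ \frac{d\,\Delta(E)H^{e-1}}{8e\,g^2}\Big\}. \tag{2}$$

**Theorem A.** *Let $E$ be torsion-free and let $M_1>M_0(E)$.*

1. *If $E$ is $\mu_{M_1}$-semistable, then $E_K$ is semistable.*
2. *Suppose $E_K$ is semistable. Then $E$ is $\mu_M$-stable for all $M\ge M_1$ if and only if $\mu_M(F)<\mu_M(E)$ for all $M\ge M_1$ and all saturated $0\ne F\subsetneq E$ with $\mu_f(F)=\mu_f(E)$. The same holds with "semistable" and "$\le$".*

*In particular, if $E_K$ is stable, then $E$ is $\mu_M$-stable for every $M>M_0(E)$.*

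This answers the question of [FMW] for smooth total spaces.

**Corollary 1.** *Let $p$ be an elliptic fibration with a section. Let $V$ be a vector bundle that is semistable of degree $0$ on the generic fibre and has integral spectral cover. Then $V$ is $\mu_{M_1}$-stable for any $M_1>0$ such that*
$$4(b+1)\,aM^b>b^2d\;\Delta(V)H_M^{b-1}\qquad\text{for all }M\ge M_1.$$

Indeed, $V_{\bar K}$ is a sum of distinct line bundles of degree $0$, permuted transitively by the Galois group. Hence $V_K$ is stable, and Theorem A applies with $e=1$ and $g\ge1$.

### 1.3. Spectral sheaves

Assume now that $p$ is flat. Let $q:Y\to B$ be a locally closed subscheme of the relative moduli space of Gieseker-stable sheaves on the fibres, with fixed Hilbert polynomial and rank $r>0$. Assume there is a universal sheaf $\mathcal P$ on $X\times_BY$.

A *spectral datum* is a coherent sheaf $G$ on $Y$ whose support is finite over $B$ and for which $q_*G$ is torsion-free. Its *degree* is $n(G)=\operatorname{rk}q_*G$, and its transform is
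$$\Phi(G)=\pi_{X*}(\mathcal P\otimes\pi_Y^*G).$$

We call $G$ *admissible* if $\mathcal P_y$ is a slope stable vector bundle for every geometric point $y$ of $\operatorname{Supp}G$ over the generic point of $B$. This hypothesis is implicit in [AHS] (see their Remark 2.2), and it cannot be omitted (see the end of §4).

Put $\nu_M(G)=\mu_M(\Phi G)$. Call $G$ *$\nu_M$-stable* if $\nu_M(G')<\nu_M(G)$ for all $0\ne G'\subsetneq G$ such that $G/G'$ is a spectral datum. Define semistability with $\le$. A torsion-free sheaf of rank one on an integral cover has no such $G'$, so it is always stable.

**Theorem B.** *Let $G$ be an admissible spectral datum of degree $n$. Then $E=\Phi(G)$ is torsion-free of rank $rn$, and $g\ge1/r$. For any $M_1>M_0(E)$, the sheaf $E$ is $\mu_M$-(semi)stable for all $M\ge M_1$ if and only if $G$ is $\nu_M$-(semi)stable for all $M\ge M_1$.*

*If $b=1$, the condition on $G$ does not depend on $M$. It is (semi)stability for the slope*
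$$\nu(G)=\frac{\chi(G)+\sum m_iw(C_i)}{n(G)},\qquad w(C)=\frac{c_1(\Phi\mathcal O_C)H^e}{rd}-\chi(\mathcal O_C),$$
*where $\sum m_iC_i$ is the support cycle of $G$.*

Together with (2), this gives the following improvement of (1).

**Corollary 2.** *Let $X$ be a K3-fibred threefold, $A=f$, and $G$ any admissible spectral datum. For every $M>0$ with*
$$M>\frac{r^2}{16}\,d\;\Delta(\Phi G)H,$$
*the sheaf $\Phi(G)$ is $\mu_M$-(semi)stable if and only if $G$ is $\nu$-(semi)stable.*

The threshold $M_0$ is attained.

**Theorem C.** *There is a polarized K3 surface $(S,h)$ with the following property. Let $(B,A)$ be arbitrary, $X=S\times B$ and $H=h$. For every sufficiently large even $n$ and every $k$ with $kA$ very ample, there is a vector bundle $E$, the transform of an admissible line bundle on a smooth irreducible spectral cover of degree $n$, such that*
$$E\text{ is }\mu_M\text{-stable}\iff M>M_0(E)=\frac{nkb}{4}.$$
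*The same holds when $S$ is an elliptic curve and $h$ is a point.*

Finally we give the inverse construction. Take the setting of [AHS, §2]. Here $X$ is a K3-fibred threefold, and $Y$ is a three-dimensional fine projective relative moduli space with isotropic Mukai vector $v$. By [BM, Theorem 1.2], $Y$ is smooth and $\mathcal P$ induces an equivalence $\Phi:D^b(Y)\to D^b(X)$.

**Theorem D.** *In this setting:*

1. *$\Phi$ identifies spectral data of degree $n$ with the torsion-free sheaves $E$ such that $E_t$ is Gieseker semistable for all $t\in B$ and $v(E_t)=nv$ for general $t$.*
2. *Suppose the geometric generic fibre of $Y$ parametrizes slope stable bundles. Fix $\operatorname{ch}G$ and a rational $M>M_0(\Phi G)$. Then $\Phi$ is an open immersion from the stack of $\nu$-(semi)stable spectral data with this Chern character to the stack of $\mu_M$-(semi)stable sheaves with the transformed Chern character. Its image consists of the sheaves that are Gieseker semistable on every fibre.*

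### 1.4. Method

We lower $M$ until a wall is reached, as in [HL, §§4.C and 5.3] and [AHS]. When $e\ge2$, the ordinary Bogomolov inequality for $H_M^{m-2}$ does not bound the wall, because both sides of the resulting estimate grow like $M^b$. The key point is that the inequality survives deletion of the $M^b$ term.

For $b=1$ the truncated inequality is Miyaoka's, which is used in [AHS]. We prove it for all $b$ by Lübke's method [Lü]. The general principle that pointwise Hodge–Riemann inequalities give Bogomolov inequalities is developed in [CW] and [PRT]; see also [ZZ]. We need a quantitative version for the particular class $\Omega_M$, and we prove it directly.

## 2. A truncated Bogomolov inequality

For a nonzero subsheaf $F$ of a torsion-free sheaf $E$ of rank $R$, write
$$\phi_F(M)=\mu_M(F)-\mu_M(E)=\sum_{k=0}^b\binom{m-1}{k}x_k(F)M^k,$$
where
$$x_k(F)=\Big(\frac{c_1(F)}{\operatorname{rk}F}-\frac{c_1(E)}R\Big)A^kH^{m-1-k}.$$
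In particular $x_b(F)=a(\mu_f(F)-\mu_f(E))$.

**Lemma 1.** *The slopes of the subsheaves of $E$ with respect to a fixed product of $m-1$ nef classes are bounded above. For compact $J\subset(0,\infty)$, only finitely many of the polynomials $\phi_F$ satisfy $\max_J\phi_F\ge-1$.*

*Proof.* Embed $E$ in $L^{\oplus N}$ for some line bundle $L$. Taking determinants shows that $(\operatorname{rk}F)c_1(L)-c_1(F)$ is effective, which gives the first claim. Thus the $x_k(F)$ are bounded above, and they lie in $\frac1{R!}\mathbb Z$. The condition $\max_J\phi_F\ge-1$ then bounds each of them below. ∎

**Lemma 2.** *Let $\omega$ be a Kähler form on a compact complex manifold of dimension $m=b+e$. Let $\alpha$ be a real $(1,1)$-form with $0\le\alpha\le\omega$, of rank at most $b$ everywhere and rank $b$ somewhere. Put*
$$\Omega=\sum_{k=0}^{b-1}\binom{m-2}{k}\alpha^k(\omega-\alpha)^{m-2-k}.$$
*Let $\zeta$ be a smooth real $(1,1)$-form, not necessarily closed, with $\zeta\wedge\omega^{m-1}=0$. Then $-\zeta^2\wedge\Omega\ge0$ pointwise, and*
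$$-\int\zeta^2\,\Omega\ \ge\ \kappa\,\frac{\big(\int\zeta\,\alpha^b\omega^{e-1}\big)^2}{\int\alpha^b\omega^e}.$$

*Proof.* Since $\alpha^{b+1}=0$, we have $\Omega=\omega^{m-2}-\binom{m-2}{b}\alpha^b\omega^{e-2}$. The last term is absent if $e=1$.

At a point, choose a unitary frame in which $\alpha=\operatorname{diag}(\lambda_1,\dots,\lambda_b,0,\dots,0)$, and put $\lambda=\prod\lambda_i\in[0,1]$. Let $Z$ be the Hermitian matrix of $\zeta$, with diagonal blocks $Z'$ and $Z''$ of sizes $b$ and $e$. Since $\operatorname{tr}Z=0$, we may put $y=\operatorname{tr}Z''=-\operatorname{tr}Z'$. With $dV=\omega^m/m!$ and $|Z|^2=\operatorname{tr}Z^2$,
$$\zeta^2\omega^{m-2}=-(m-2)!\,|Z|^2dV,\qquad \binom{m-2}{b}\zeta^2\alpha^b\omega^{e-2}=(m-2)!\,\lambda\,(y^2-|Z''|^2)\,dV .$$
The last expression vanishes when $e=1$, as it should. Now
$$|Z|^2-\lambda|Z''|^2\ge|Z'|^2\ge y^2/b\ge\lambda y^2/b,$$
so
$$-\zeta^2\Omega=(m-2)!\,\big(|Z|^2-\lambda|Z''|^2+\lambda y^2\big)dV\ \ge\ (m-2)!\,\frac{b+1}{b}\,\lambda y^2\,dV .$$
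Also $\zeta\alpha^b\omega^{e-1}=b!\,(e-1)!\,\lambda y\,dV$ and $\alpha^b\omega^e=b!\,e!\,\lambda\,dV$. The Cauchy–Schwarz inequality $(\int\lambda y\,dV)^2\le\int\lambda\,dV\int\lambda y^2dV$ gives the claim, with constant
$$(m-2)!\,\frac{b+1}{b}\cdot\frac{e}{b!\,(e-1)!}=\kappa.\qquad ∎$$

If $H$ is a real ample class, we apply the lemma with $\alpha$ the pullback of a Kähler form in $MA$, and $\omega-\alpha$ a Kähler form in $H$. Then $\Omega$ represents $\Omega_M$. Taking $\zeta$ harmonic gives, for real divisor classes $\xi$,
$$\xi H_M^{m-1}=0\quad\Longrightarrow\quad-\xi^2\,\Omega_M\ \ge\ c_M\,(\xi_tH_t^{e-1})^2. \tag{3}$$
This remains true for nef and $p$-ample $H$: replace $(H,M)$ by $(H+\tau A,M-\tau)$ and let $\tau\to0$.

Fix $M>0$. For $F\subset E$ put
$$D(E)=\frac{\Delta(E)\Omega_M}{c_MR},\qquad \delta_E(F)=c_1(F_t)H_t^{e-1}-(\operatorname{rk}F)\,\mu_f(E)\ \in\ g\mathbb Z.$$
Suppose $E$ has a filtration with torsion-free factors $E_j$ of ranks $R_j$, and put $\xi_j=c_1(E_j)/R_j-c_1(E)/R$. Additivity of the Chern character gives
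$$\frac{\Delta(E)}R=\sum_j\frac{\Delta(E_j)}{R_j}-\sum_jR_j\xi_j^2. \tag{4}$$
If all $E_j$ have the same $\mu_M$-slope, then (3) and (4) give
$$D(E)\ \ge\ \sum_jD(E_j)+\sum_jR_j\epsilon_j^2,\qquad \epsilon_j=\mu_f(E_j)-\mu_f(E). \tag{5}$$

**Proposition 3.** *Let $M>0$ be real, and let $E$ be torsion-free and $\mu_M$-semistable of rank $R$. Then $\Delta(E)\Omega_M\ge0$. Moreover, every subsheaf $F$ of rank $s$ satisfies*
$$\delta_E(F)\le\sqrt{\frac{s(R-s)}{R}\,D(E)}. \tag{6}$$

*Proof.* Once $D(E)\geq0$ is known, (6) is trivial for $s=0$ and $s=R$. We may also assume that $F$ is saturated.

*Step 1: $E$ is a stable bundle, $F$ is a subbundle, and $H$ is a real ample class.* Take $\alpha$ and $\omega$ as above. By the Uhlenbeck–Yau theorem [UY], $E$ has a Hermite–Einstein metric. Thus the trace-free part $\Theta$ of $\frac{i}{2\pi}$ times the curvature satisfies $\Theta\wedge\omega^{m-1}=0$. The class $\Delta(E)/R$ is represented by $-\operatorname{tr}\Theta^2$.

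At a point, write $\Theta=\sum\zeta_iT_i$, where the $T_i$ form an orthonormal basis of the trace-free Hermitian endomorphisms. The $\zeta_i$ are real primitive $(1,1)$-forms. By Lemma 2,
$$-\operatorname{tr}\Theta^2\wedge\Omega=-\sum\zeta_i^2\wedge\Omega$$
is a sum of nonnegative terms. Hence $D(E)\ge0$.

Let $\Pi$ be the orthogonal projection onto $F$, and put $\rho=\sqrt{s(R-s)/R}$. We may take $T_1=(\Pi-\frac sR\mathrm{Id})/\rho$. Then $\zeta_1=\operatorname{tr}(\Pi\Theta)/\rho$ is globally defined. Curvature decreases in holomorphic subbundles, so $c_1(F)-\frac sRc_1(E)$ is represented by a form that is at most $\rho\zeta_1$. Therefore
$$aM^b\,\delta_E(F)\le\rho\int\zeta_1\alpha^b\omega^{e-1}.$$
On the other hand, Lemma 2 gives
$$c_MD(E)\ge-\int\zeta_1^2\,\Omega\ge\frac{\kappa}{aM^bd}\Big(\int\zeta_1\alpha^b\omega^{e-1}\Big)^2.$$
These two inequalities give (6).

*Step 2: $E$ is stable and reflexive.* Choose a smooth projective modification of $X$ that is an isomorphism over the locally free locus of $E$, and on which the pullback of $E$ modulo torsion is a bundle. Blow up further so that $F$ induces a subbundle. We obtain $\pi:\tilde X\to X$ and bundles $\tilde F\subset\tilde E$. Their first Chern classes push forward to those of $F$ and $E$. Since $E$ is locally free outside codimension $3$, we also have $\pi_*\Delta(\tilde E)=\Delta(E)$.

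Let $\theta$ be ample on $\tilde X$. By Lemma 1 there is $\gamma>0$ such that $\phi_{F'}(M)\le-\gamma$ for all $F'\subset E$ with $0<\operatorname{rk}F'<R$. Since $\pi_*\tilde E\subset E$, the same gap holds for $\tilde E$ and $\pi^*H_M$.

Replacing $\pi^*H_M$ by $\pi^*H_M+\tau\theta$, with $0<\tau\leq 1$, raises these slope differences by at most a constant times $\tau$. This follows from the first claim of Lemma 1, applied on $\tilde X$. So $\tilde E$ is stable for small $\tau$. Apply Step 1 with the ample class $\pi^*H+\tau\theta$ in place of $H$, and let $\tau\to0$.

*Step 3: $E$ is stable.* Apply Step 2 to $E^{\vee\vee}$. The class $\Delta(E)-\Delta(E^{\vee\vee})$ is effective, and $\Omega_M$ is a positive combination of products of nef classes. So $D(E)\ge D(E^{\vee\vee})$, and both claims follow.

*Step 4: $E$ is semistable.* Take a Jordan–Hölder filtration with torsion-free stable factors $E_j$. Then $D(E)\ge0$ by (5). Let $F_j\subset E_j$ be the subsheaves induced by $F$, of ranks $s_j$. Since $\sum R_j\epsilon_j=0$,
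$$\delta_E(F)=\sum_j\delta_{E_j}(F_j)+\sum_j\Big(s_j-\frac{sR_j}R\Big)\epsilon_j .$$
Apply (6) to each $E_j$, and then the Cauchy–Schwarz inequality:
$$\delta_E(F)\le\Big(\sum_j\frac{s_j(R_j-s_j)+(s_j-sR_j/R)^2}{R_j}\Big)^{1/2}\Big(\sum_j\big(D(E_j)+R_j\epsilon_j^2\big)\Big)^{1/2}.$$
The first sum equals $s(R-s)/R$. The second is at most $D(E)$ by (5). ∎

## 3. Proof of Theorem A

For $M>M_0(E)$ we have $W_E(M)>0$, which says that
$$D(E)<4g^2/R. \tag{7}$$

(1) By (6) and (7) at $M=M_1$, every subsheaf satisfies $\delta_E(F)\le\sqrt{RD(E)/4}<g$. Since $\delta_E(F)\in g\mathbb Z$, we get $\delta_E(F)\le0$. So $E_K$ is semistable.

(2) The condition is clearly necessary. Assume it in its non-strict form. It suffices to show that $\phi_F(M)<0$ whenever $M\ge M_1$ and $\mu_f(F)<\mu_f(E)$.

Suppose some pair $(F,M)$ violates this. For such $F$ we have $x_b(F)\le-1/R!$, and the other $x_k(F)$ are bounded above. So the violating values of $M$ are bounded. By Lemma 1 only finitely many polynomials $\phi_F$ are involved. Hence there is a violating pair $(F,M^*)$ with $M^*$ maximal.

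For $M>M^*$, every nonzero $F'\subset E$ has $\phi_{F'}(M)\le0$. If $\mu_f(F')<\mu_f(E)$, this follows from maximality. Otherwise $F'$ and its saturation have fibre slope $\mu_f(E)$, and it follows from the assumption. By continuity, $E$ is $\mu_{M^*}$-semistable and $\phi_F(M^*)=0$.

Since $H_{M^*}$ is ample, the saturation of $F$ has the same first Chern class as $F$. So we may take $F$ saturated, of rank $0<s<R$. Both $F$ and $E/F$ are then $\mu_{M^*}$-semistable of the same slope. The number $\delta=\delta_E(F)$ is a nonzero multiple of $g$. Proposition 3 and (5), at $M=M^*$, give
$$D(E)\ \ge\ \frac{\delta^2}{s}+\frac{\delta^2}{R-s}\ \ge\ \frac{4g^2}R .$$
This contradicts (7). ∎

## 4. Proof of Theorem B

Since $\mathcal P$ is flat over $Y$, the functor $\Phi$ is exact on sheaves with support finite over $B$. On such sheaves it commutes with base change on $B$.

**Lemma 4.** *Let $T$ be a finite length sheaf on $Y_{\bar K}$, supported at points $y$ where $\mathcal P_y$ is a stable bundle. Then $\Phi(T)$ is a semistable bundle. Every saturated subsheaf of $\Phi(T)$ of the same slope equals $\Phi(T')$ for a unique $T'\subset T$.*

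*Proof.* The sheaf $\Phi(T)$ is an iterated extension of stable bundles $\mathcal P_y$ of one slope. This gives the first claim.

We next show that, for each closed point $y$ of $Y_{\bar K}$,

- the map $\operatorname{Hom}(\mathcal O_y,T)\to\operatorname{Hom}(\mathcal P_y,\Phi T)$ is bijective, and
- the map $\operatorname{Ext}^1(\mathcal O_y,T)\to\operatorname{Ext}^1(\mathcal P_y,\Phi T)$ is injective.

First let $T=\mathcal O_z$. The first statement holds because the sheaves $\mathcal P_y$ are Gieseker stable, have the same Hilbert polynomial and are pairwise non-isomorphic. The second is trivial for $z\ne y$. For $z=y$ the map is the Kodaira–Spencer map $T_yY_{\bar K}\to\operatorname{Ext}^1(\mathcal P_y,\mathcal P_y)$. It is injective because $Y_{\bar K}$ is a subscheme of the moduli space, whose tangent space is this Ext group [HL, Corollary 4.5.2]. For general $T$, both statements follow together by induction on the length, using the five lemma for Hom and the four lemma for $\operatorname{Ext}^1$.

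Now let $0\ne F\subset\Phi(T)$ be saturated of the same slope. Choose a saturated $F_1\subset F$ of that slope and of minimal positive rank. Then $F_1$ is stable, and it is reflexive because it is saturated in a bundle. It has a nonzero map to some factor $\mathcal P_y$ of $\Phi(T)$. By stability this map is an isomorphism in codimension one, and by reflexivity it is an isomorphism.

By the statement on Hom, $F_1$ is the transform of a subsheaf $\mathcal O_y\subset T$. Induction applied to $F/F_1\subset\Phi(T/\mathcal O_y)$ produces $T'$. It is unique because $\Phi$ is exact and kills no nonzero sheaf of finite length. ∎

Let $G$ be admissible and $E=\Phi(G)$. By Lemma 4, $E_K$ is a semistable bundle of rank $rn$ whose slope is that of the $\mathcal P_y$. Hence $g\ge1/r$. Nonzero local functions on $B$ act injectively on $G$, and therefore on $E$ by exactness. Since $E_K$ is locally free, $E$ is torsion-free.

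If $G/G'$ is a spectral datum, then it is admissible, so $\Phi(G/G')$ is torsion-free. Thus $\Phi(G')$ is saturated in $E$, and it has fibre slope $\mu_f(E)$ when $G'\neq0$.

Conversely, let $F\subset E$ be saturated with $\mu_f(F)=\mu_f(E)$. Lemma 4 gives $T'\subset G_{\bar K}$ with $\Phi(T')=F_{\bar K}$. By uniqueness $T'$ is Galois invariant, so it descends to $K$. Let $G'\subset G$ be the subsheaf of sections whose restriction to the generic fibre lies in $T'$. Then $G/G'$ is a spectral datum. The saturated subsheaves $\Phi(G')$ and $F$ agree on the generic fibre, so they are equal.

Hence the subsheaves tested in Theorem A(2) are exactly the transforms of those tested in the definition of $\nu_M$-stability. This proves the criterion.

Let $b=1$. Then
$$\nu_M(G)=\frac{c_1(\Phi G)H^e}{r\,n(G)}+eaM\mu_f(E),$$
and the last term is the same for $G$ and all its nonzero subsheaves. The function $G\mapsto c_1(\Phi G)H^e-rd\,\chi(G)$ is additive on sheaves with support finite over $B$. It vanishes on skyscraper sheaves, because $\mathcal P_y$, viewed as a sheaf on $X$, has multiplicity $rd$. By dévissage the function equals $rd\sum m_iw(C_i)$. So $\nu_M=d\,\nu+\text{constant}$. ∎

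For Corollary 2, note also that $\mu_M$-(semi)stability of $\Phi(G)$ for a single $M$ implies $\nu$-(semi)stability of $G$, by testing on the subsheaves $\Phi(G')$.

**Remark (admissibility is needed).** Take $Y=X=S\times\mathbb P^1$ with $S$ a K3 surface, and let $\mathcal P$ be the ideal of the relative diagonal. Every spectral datum gives an exact sequence
$$0\to\Phi(G)\to p^*p_*G\to G\to0 .$$
Since $G$ is supported in codimension two, $\Phi(G)^{\vee\vee}=p^*p_*G$. This is a direct sum of $n$ line bundles. For $n\ge2$, therefore, $\Phi(G)$ is not slope stable for any polarization, even when $G$ is a line bundle on a smooth irreducible curve. So the stability assertion for $r=1$ in [AHS, §6] needs an additional hypothesis.

## 5. Proof of Theorem C

**The K3 surface.** Let $S$ be a K3 surface with
$$\operatorname{NS}(S)=\mathbb Zh\oplus\mathbb Zl,\qquad h^2=2,\quad hl=0,\quad l^2=-12.$$
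This is a general reflexive K3 surface in the sense of [BBH]. The lattice has no class of square $-2$, as one sees modulo $3$, and no nonzero class of square $0$. We may therefore take $h$ ample.

Put $v=(2,l,-3)$, so that $v^2=0$ and $c_2=-1$. Every slope semistable sheaf with vector $v$ is stable. Otherwise it would be an extension of rank one torsion-free sheaves with first Chern classes $il$ and $(1-i)l$ for some integer $i$, which gives $c_2\ge12i(i-1)\ge0$.

Such a sheaf is also locally free. Indeed, if it has colength $\ell$ in its double dual, the Mukai vector of the double dual has square $-4\ell$, and stability forces this square to be at least $-2$.

By Mukai's theorems [Mu] (see also [BBH]), the moduli space $\hat S$ of these bundles is a K3 surface and is fine. The transform $\Phi_0:D^b(\hat S)\to D^b(S)$ induces an isometry $\operatorname{NS}(\hat S)\cong v^\perp/\mathbb Zv$, where $v^\perp$ is taken in the algebraic Mukai lattice.

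A vector $(u,xh+yl,z)$ lies in $v^\perp$ exactly when $3u=12y+2z$. So $v^\perp/\mathbb Zv$ has the basis $(0,h,0)$, $(0,l,-6)$, and is isometric to $\operatorname{NS}(S)$. For one sign $\sigma=\pm1$, the vector $\sigma(0,h,0)$ therefore corresponds to an ample class of square $2$ on $\hat S$. As $\hat S$ contains no curve of square $0$, this class is base point free [SD]. Let $\Gamma$ be a smooth curve in it; it has genus $2$.

Raising the degree of a line bundle on $\Gamma$ by one adds $v$ to the Mukai vector of its transform. So there are line bundles $N_j$ on $\Gamma$, for $j\in\mathbb Z$, with
$$\deg N_j=j+\text{constant},\qquad v(\Phi_0N_j)=\sigma(0,h,0)+jv .$$

**The elliptic curve.** Take $\Gamma=\hat S=\operatorname{Pic}^0(S)$ with the Poincaré bundle, and let $\deg N_j=j$. Then $\Phi_0N_j$ has rank $j$ and degree $-1$.

In both cases the bundles parametrized by $\hat S$ have slope $0$, and $r=d=g=e$. We treat the two cases together.

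**The bundle.** For $j\gg0$, Serre vanishing and duality on $\Gamma$ show that $F=\Phi_0(N_j)$ and $Q=\Phi_0(N_{-j})[1]$ are vector bundles on $S$. Both have rank $s=ej$.

Let $C\subset\Gamma\times B$ be a general divisor of the very ample bundle $(N_j\otimes N_{-j}^{-1})\boxtimes\mathcal O(kA)$. It is smooth and irreducible by Bertini's theorem. Containing a given fibre $\Gamma\times\{t\}$ imposes at least $2j-1$ conditions, and $2j-1>b$ for large $j$. So $C$ is finite over $B$, of degree $n=2j$.

Let $G=(N_j\boxtimes\mathcal O_B)|_C$, viewed on $Y=\hat S\times B$, and let $E=\Phi(G)$. Applying the derived transform to
$$0\to N_{-j}\boxtimes\mathcal O(-kA)\to N_j\boxtimes\mathcal O_B\to G\to0$$
gives the exact sequence
$$0\to F\boxtimes\mathcal O_B\to E\to Q\boxtimes\mathcal O(-kA)\to0. \tag{8}$$
Since $E_K$ is semistable of slope $0$, we must have $\sigma=-1$ in the K3 case. So in both cases, numerically,
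$$\xi:=\frac{c_1(F)}s-\frac{c_1(E)}{2s}=-\frac hs+\frac k2A .$$
It follows that
$$\xi H_M^{m-1}=\frac{ad}{s}\binom{m-1}{b}M^{b-1}(M_*-M),\qquad M_*=\frac{jkb}2=\frac{nkb}4 .$$
Thus $E$ is not $\mu_M$-stable for $0<M\le M_*$.

**The threshold.** Every term of $\Omega_M$ contains the factor $h^{e-1}$. Hence $h^2\Omega_M=0$, and the discriminants of the outer terms of (8) pair to zero with $\Omega_M$. By (4),
$$\Delta(E)\Omega_M=-4s^2\xi^2\Omega_M=ae^2\binom{m-2}{b-1}M^{b-2}\big(4jkM-(b-1)j^2k^2\big).$$
Writing $u=M/M_*$, we obtain
$$W_E(M)=ae^2\binom{m-2}{b-1}j^2k^2M^{b-2}\,(u-1)\big((b+1)u-(b-1)\big).$$
The largest root is $u=1$, so $M_0(E)=M_*$. By Theorem B, $E$ is stable for all $M>M_*$. ∎

The constant in (2) remains optimal if $H$ is required to be ample. Take the K3 example with $b=a=1$ and $H=h+A$. The true threshold is $nk/4-1$. Since $\Delta(E)h=8nk$ and $\Delta(E)A=8n^2$, formula (2) gives $nk/4+n^2/4$. The ratio tends to $1$ as $k\to\infty$.

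## 6. Proof of Theorem D

(1) A spectral datum $G$ is flat over the curve $B$, and so is $\Phi(G)$. Each restriction $\Phi(G)_t$ is an iterated extension of $n$ sheaves $\mathcal P_y$. It is therefore Gieseker semistable, with Mukai vector $nv$ for general $t$. A flat sheaf with pure two-dimensional restrictions is torsion-free.

Conversely, let $E$ be as in the statement, and put $G=\Phi^{-1}(E)\in D^b(Y)$. We use the method of Mukai and of Bridgeland–Maciocia [Mu, BM]. For $y\in Y_t$,
$$\operatorname{Hom}(G,\mathcal O_y[i])=\operatorname{Ext}^i_X(E,\mathcal P_y).$$
Equivalences commute with Serre functors, so $\mathcal P_y\otimes\omega_X\cong\mathcal P_y$. Hence
$$\begin{aligned}
\operatorname{Ext}^3(E,\mathcal P_y)^*&=\operatorname{Hom}(\mathcal P_y,E)=0,\\
\operatorname{Ext}^2(E,\mathcal P_y)^*&=\operatorname{Ext}^1(\mathcal P_y,E)\cong\operatorname{Hom}(\mathcal P_y,E_t),\\
\operatorname{Hom}(E,\mathcal P_y)&=\operatorname{Hom}(E_t,\mathcal P_y).
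\end{aligned}$$
The middle isomorphism comes from $0\to E\to E(X_t)\to E_t\to0$, because the equation of $X_t$ annihilates $\mathcal P_y$.

By flatness, $E_t$ and $\mathcal P_y$ have the same reduced Hilbert polynomial. So the groups in degrees $0$ and $2$ vanish unless $\mathcal P_y$ is one of the finitely many Jordan–Hölder factors of $E_t$. Moreover, $\chi(E,\mathcal P_y)$ is independent of $y$, and on a general fibre it equals $-nv^2=0$. Thus all the Ext groups vanish for all but finitely many $y$ in each $Y_t$.

It follows that $\operatorname{Supp}G$ is finite over $B$, and so has codimension at least $2$ in $Y$. It also follows that $G$ is locally a complex of free modules $V^{-2}\to V^{-1}\to V^0$.

The first map is generically injective, hence injective. The kernel of the second map is torsion-free and contains the reflexive sheaf $V^{-2}$, with quotient supported in codimension at least $2$. Hence it equals $V^{-2}$. So $G$ is a sheaf of projective dimension at most $2$ on a smooth threefold. It has no zero-dimensional subsheaf, by the Auslander–Buchsbaum formula. Therefore $G$ is a spectral datum, and comparing ranks shows that it has degree $n$.

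(2) The equivalence $\Phi$ and its inverse are given by kernels, so they act on families. They identify the stacks of universally gluable complexes on $Y$ and on $X$ [Li]. These stacks are locally of finite type, and coherent sheaves form open substacks of them.

Torsion-freeness and $\mu_M$-(semi)stability are open conditions. So is Gieseker semistability on every fibre, because $B$ is proper. Let $\mathfrak U$ be the open substack of sheaves on $X$ that have the given Chern character and satisfy these conditions. By part (1) and Theorem B, the points of the open substack $\Phi^{-1}(\mathfrak U)$ are exactly the $\nu$-(semi)stable spectral data with the given Chern character. ∎
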